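\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\epsilon}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\RH}{\mathcal{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Hypersonic limit of Euler flows passing a wing]{Hypersonic limit of three-dimensional steady compressible Euler flows passing a curved wing}
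\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the hypersonic limit $\gamma\downarrow1$ of steady non-isentropic Euler flows passing a three-dimensional wing with a sharp leading edge. No symmetry is assumed, and the slope and curvature of the wing need not be small. For an analytic wing we construct the flow with an attached shock in a strip behind the edge whose width is independent of $\gamma$. For a smooth wing we construct a flow on any domain where the Newtonian layer is regular, after changing the wing by $O((\gamma-1)^N)$ with $N$ arbitrary. In both cases the flows converge, at the rate $O(\gamma-1)$, to a measure whose concentrated part moves along geodesics of the wing. This justifies the three-dimensional Newton--Busemann pressure law. The limit carries a continuum of velocities over each point of the wing. Generically it is not a Radon measure solution with a single velocity, and such solutions give a different wall pressure. We compute the discrepancy.
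\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

This paper concerns a uniform stream of polytropic gas that meets a three-dimensional body at very high speed. When the Mach number tends to infinity and the adiabatic exponent $\gamma$ tends to $1$, the shock falls onto the body, and the gas behind it is squeezed into a layer of vanishing thickness. Newtonian theory describes this layer and predicts the pressure on the body \cite{Ch,HP}. The mathematical question is whether solutions of the Euler equations exist in this regime, and what they converge to.

Qu, Yuan and Zhao \cite{QYZ} answered it for a straight wedge. They introduced Radon measure solutions, in which the density may contain a Dirac measure on the wall and the concentrated gas has one velocity at each point, and they proved that the oblique shocks converge to such a solution. Li, Qu, Su and Yuan \cite{LQSY} did the same for a circular cone at zero incidence. Both flows are self-similar, and the centrifugal force on the wall, which is Busemann's correction to Newton's law, is absent from them. Measure solutions have also been studied for curved ramps \cite{JQY} and for cones at incidence \cite{QY}, without a proof that they are limits of Euler flows. For a fixed gas and a fixed Mach number, Chen \cite{Chen} proved local existence of the flow past a three-dimensional wing. Hu and Qu \cite{HQ} treated large curved wedges at high Mach number, for plane potential flow with $\gamma$ fixed. We know of no convergence theorem for a body without symmetry.

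For such bodies there are two competing descriptions of the limit. One is the measure solution with a single velocity. The other is the formal theory of Hayes and Probstein \cite[Chapter III]{HP} and Guiraud \cite{Gu}, in which each particle keeps the tangential velocity it had on arrival and then follows its own geodesic on the body. For plane and axisymmetric bodies they give the same pressure. We show that in three dimensions they do not, and that the Euler equations select the second.

Put $\ep=\gamma-1$. Our results are the following.
\begin{itemize}
\item For a given analytic wing, the flow with an attached shock exists for all small $\ep$ in a fixed strip behind the leading edge.
\item For a smooth wing, consider any domain, however large, on which the geodesics do not focus and the limiting pressure is positive (Definition \ref{def22}). There is an exact flow on the whole domain past a wing that differs from the given one by at most $\ep^N$, with $N$ arbitrary. The shock layer itself has thickness of order $\ep$.
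\item These flows converge to the geodesic limit at the rate $O(\ep)$. The wall pressure of any smooth single-velocity measure solution differs from the limiting pressure by an explicit term, which is generically nonzero.
\end{itemize}

The difficulty is that the layer is a free boundary problem of thickness $\ep$, with sound speed of order $\sqrt\ep$, across which the velocity turns by an angle of order one. The limiting equations lose derivatives, and the shock and the wall meet at the edge. We use stream surfaces as coordinates, in the manner of von Mises. For the given wing we then expand in powers of the distance from the edge. Majorant methods of this kind go back to \cite{Wa}, and to \cite{Ha} for analytic shock fronts. The new ingredient is a scale of norms in which the acoustic part and the transport part can both be inverted uniformly in $\ep$. For the global result we prescribe the shock and solve for the wall, as in the inverse method of \cite{GL}. After a graded rescaling, the equations are real transport equations up to first-order terms of size $\ep^{1/3}$. Such terms consume little analyticity, a principle familiar from \cite{CO}, and this allows us to work in a complex neighbourhood of width $\ep^{1/4}$ with weighted norms like those of \cite{Ca}.

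We do not know whether the change of the wing can be avoided far from the edge. Highly supersonic shear layers are expected to have fast acoustic instabilities, so this may be a real obstruction, but we neither prove nor use this. Blunt or pointed noses, caustics and separation of the layer are not treated.

In \S\ref{sec2} we formulate the problem and describe the limiting layer. The two existence results are proved in \S\ref{sec3}. In \S\ref{sec4} we pass to the limit and compare it with single-velocity measure solutions. The results are collected at the end, in Theorem \ref{thm41}.

\section{The hypersonic limit problem}\label{sec2}

\subsection{The problem of Euler flows passing a wing}\label{sec21}

Points of $\R^3$ are written $(x,z)$ with $x\in\R^2$, and the velocity is $u=(U,w)$ with $U\in\R^2$. The symbols $\nabla$ and $\dv$ refer to $x$, and $\Dv$ refers to $(x,z)$. The Euler equations are
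\begin{equation}\label{euler}
\Dv(\rho u)=0,\qquad \Dv(\rho u\otimes u+p\,\mathrm{Id})=0,\qquad \Dv(\rho uE)=0,
\end{equation}
with $E=\frac12|u|^2+\frac{\gamma}{\gamma-1}\frac p\rho$ and $\gamma=1+\ep$. We normalize the incoming stream as in \cite{QYZ}, and let it fall along the $z$-axis:
\begin{equation}\label{up}
\rho=1,\qquad u=e=(0,0,-1),\qquad p=p_\infty=\ep h_0/\gamma .
\end{equation}
Here $h_0>0$ is fixed. The Mach number is $(\ep h_0)^{-1/2}$, so the hypersonic limit is $\ep\downarrow0$.

Let $W\subset\R^2$ be compact. Let $\xi$ be real-analytic near $W$, with $\xi\ge0$ on $W$, and set $\Gamma=\{x\in W:\xi(x)=0\}$. The windward side of the wing is the graph $z=B(x)$, $x\in W$, of a function that is smooth near $W$. The leading edge lies over $\Gamma$ and the gas lies above the graph. We write
\[
g=1+|\nabla B|^2 ,
\]
so that $1/g$ is the squared sine of the angle between the stream and the wing.

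\begin{definition}[shock solutions]\label{def21}
A shock solution over $W$ for the wing $B$ consists of a smooth function $S$, with $S=B$ on $\Gamma$ and $S>B$ on $W\setminus\Gamma$, and a flow with the following properties. It equals \eqref{up} for $z>S$. It is smooth up to the boundary in the layer $B\le z\le S$, where it solves \eqref{euler} with $\rho,p>0$. It satisfies $w=U\cdot\nabla B$ on the wing. On $z=S$ it satisfies the Rankine--Hugoniot conditions and $p>p_\infty$.
\end{definition}

Put $G=1+|\nabla S|^2$. The normal speed of the stream at the shock is $G^{-1/2}$, and the classical oblique shock relations (cf.\ \cite[\S2.2]{QYZ}) give the state behind it:
\begin{equation}\label{rh}
\begin{gathered}
\frac1\rho=\chi:=\frac{\ep(1+2h_0G)}{2+\ep},\qquad p=p_\infty+\frac{1-\chi}{G},\\
U=-\frac{1-\chi}{G}\nabla S,\qquad w=-1+\frac{1-\chi}{G}.
\end{gathered}
\end{equation}
The inequality $p>p_\infty$ holds when $\nabla S$ is bounded and $\ep$ is small.

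\subsection{Stream surfaces as coordinates}\label{sec22}

We label a streamline by the value $\psi$ of $\xi$ at the point where it crosses the shock, and write the stream surface with label $\psi$ as $z=Y(x,\psi)$. The layer becomes the fixed set
\[
\KK=\{(x,\psi):x\in W,\ 0\le\psi\le\xi(x)\},
\]
with the wall at $\psi=0$ and the shock at $\psi=\xi$. From now on $\nabla$ is taken at fixed $\psi$. Set
\[
D=U\cdot\nabla,\qquad m=\rho Y_\psi,\qquad \tau=\frac1{\ep\rho},\qquad K=\tau p^{1/\gamma},\qquad H=\nabla Y .
\]
Then $w=U\cdot H$, the material derivative is $D$, and $K$ is a function of the entropy. We have $\p_z=Y_\psi^{-1}\p_\psi$, and the gradient at fixed $z$ is $\nabla-HY_\psi^{-1}\p_\psi$. Hence, for smooth flows, \eqref{euler} is equivalent to
\begin{equation}\label{sys}
\begin{gathered}
DU+aH+\ep\tau\nabla p=0,\qquad DK=0,\qquad \dv(mU)=0,\\
p_\psi+ma=0,\qquad Y_\psi=\ep\tau m,
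\end{gathered}
\end{equation}
where $\tau=Kp^{-1/\gamma}$ and $a=Dw$ is the vertical acceleration. Using the first equation to eliminate $DU$ from $a=H\cdot DU+U\cdot DH$, we may replace this definition of $a$ by
\begin{equation}\label{acc}
a=\frac{U\cdot DH-\ep\tau H\cdot\nabla p}{1+H\cdot H}.
\end{equation}

The shock is $S(x)=Y(x,\xi(x))$. On it $\nabla S=H+Y_\psi\nabla\xi$, so that
\[
w=U\cdot\nabla S-\rho^{-1}m\,U\cdot\nabla\xi .
\]
Given the first three relations in \eqref{rh}, the fourth is therefore equivalent to $m\,U\cdot\nabla\xi=1$. We abbreviate the resulting shock conditions as
\begin{equation}\label{bc}
(U,m,K,p)=\RH(x,\nabla S,\ep)\qquad\text{on }\psi=\xi .
\end{equation}
The function $\RH$ is analytic up to and including $\ep=0$ wherever $\nabla S\cdot\nabla\xi\ne0$, and
\begin{equation}\label{bc0}
\RH(x,\nabla B,0)=\Big(-\frac{\nabla B}{g},\ -\frac{g}{\nabla B\cdot\nabla\xi},\ h_0+\frac1{2g},\ \frac1g\Big).
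\end{equation}
Conversely, a smooth solution of \eqref{sys}--\eqref{bc} near $\KK$ with $m,K,p>0$ has $Y_\psi>0$. For small $\ep$ it gives a shock solution for the wing $z=Y(x,0)$.

It is often convenient to take $V=(H,U,m,K,p)$ as the unknown, and to replace the last equation of \eqref{sys} by
\begin{equation}\label{Heq}
H_\psi=\ep\nabla(\tau m),\qquad H=\nabla S-\ep\tau m\nabla\xi\quad\text{on }\psi=\xi .
\end{equation}
Then $Y=S-\ep\int_\psi^\xi\tau m\,\dd\psi'$ satisfies $\nabla Y=H$ and $Y_\psi=\ep\tau m$. The wall is the prescribed one if and only if
\begin{equation}\label{wall}
S=B+\ep\int_0^\xi\tau m\,\dd\psi .
\end{equation}

\subsection{The limiting layer}\label{sec23}

For $\ep=0$ we have $S=B$ and $H=\nabla B$, and \eqref{sys} becomes
\begin{equation}\label{lim}
\begin{gathered}
U^0\cdot\nabla U^0=-\frac{\nabla^2B(U^0,U^0)}{g}\nabla B,\qquad U^0\cdot\nabla K^0=0,\\
\dv(m^0U^0)=0,\qquad p^0_\psi=-\frac{m^0\,\nabla^2B(U^0,U^0)}{g},
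\end{gathered}
\end{equation}
with the data \eqref{bc0} on $\psi=\xi$. The first equation says that the acceleration is normal to the wing. Thus $U^0(\cdot,\psi)$ is the projected velocity field of the geodesics that leave the curve $\xi=\psi$ with the tangential part of $e$ as initial velocity.

\begin{definition}[regular domains]\label{def22}
The set $W$ is regular for $B$ if \eqref{lim}, \eqref{bc0} has a smooth solution in a neighbourhood of $\KK$ such that
\begin{itemize}
\item[i)] $U^0\cdot\nabla\xi>0$ and $p^0>0$ on $\KK$;
\item[ii)] for $(x,\psi)\in\KK$, the backward integral curve of $U^0(\cdot,\psi)$ from $x$ stays in $W$ until it reaches $\xi=\psi$.
\end{itemize}
\end{definition}

\begin{remark}
Condition ii) says that no gas enters through the sides of $W$. If $\nabla B\cdot\nabla\xi<0$ on a compact arc or closed curve of $\{\xi=0\}$, a thin strip along it is regular, once the ends of the strip are cut back obliquely. The strip can be enlarged as long as the geodesics from each level curve of $\xi$ do not focus, $\xi$ increases along them, and the pressure stays positive. If $B=B(x_1)$ with $B'<0$ and $\xi=x_1$, then only the last condition is a restriction.
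\end{remark}

From now on $W$ is regular. Then $m^0,K^0>0$ on $\KK$. We define
\begin{equation}\label{NB}
\begin{gathered}
M=\int_0^\xi m^0\,U^0\otimes U^0\,\dd\psi,\qquad \Delta=\int_0^\xi\frac{m^0K^0}{p^0}\,\dd\psi,\\
P=p^0|_{\psi=0}=\frac{1+\nabla^2B:M}{g}.
\end{gathered}
\end{equation}
The formula for $P$ is the three-dimensional \emph{Newton--Busemann law}. Its first term is the sine-squared law, and its second is the centrifugal force of all the geodesics passing over $x$.

Below, a $C^j$ norm on a compact set is the supremum there of the derivatives of order at most $j$.

\begin{lemma}\label{lem21}
There are smooth functions $V_k$ near $\KK$ and $S_k$ near $W$, with $V_0=(\nabla B,U^0,m^0,K^0,p^0)$, $S_0=B$ and $S_1=\Delta$, such that for every $n\ge1$ the sums
\[
V^{(n)}=\sum_{k<n}\ep^kV_k,\qquad S^{(n)}=\sum_{k<n}\ep^kS_k
\]
satisfy the equations for $V$ and the conditions \eqref{bc}, \eqref{Heq}, \eqref{wall} up to errors that are $O(\ep^n)$ in every $C^j$.
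\end{lemma}

\begin{proof}
Suppose the coefficients of order less than $k$ are known. The coefficient of $\ep^k$ in \eqref{wall} gives $S_k$. The coefficients of $\ep^k$ in the differential equations give, in this order, linear equations for $H_k$, $U_k$, $K_k$, $m_k$, $p_k$, with data on $\psi=\xi$. The principal part is $\p_\psi$ for the first and last, and $U^0\cdot\nabla$ for the others. By Definition \ref{def22}, the integral curves of both fields join each point near $\KK$ transversally to $\psi=\xi$ and stay near $\KK$. So these equations have smooth solutions near $\KK$.
\end{proof}

\section{Existence of solutions containing shocks}\label{sec3}

\subsection{A given analytic wing}\label{sec31}

In this subsection $B$ is real-analytic near $\Gamma$. We put $W_r=W\cap\{\xi\le r\}$, which is again regular, and denote by $\KK_r$ the part of $\KK$ over $W_r$.

By Definition \ref{def22}, $\nabla B\cdot\nabla\xi<0$ on $\Gamma$. So $\Gamma$ lies in finitely many disjoint compact arcs or closed curves of $\{\xi=0\}$ on which this inequality holds, and we treat them separately. Let $I$ be one of them. Complete $\xi$ to analytic coordinates $(\xi,y)$ near it, with $y\in I$, and put $\nu(y)=\nabla\xi|_{\xi=0}$.

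Write $\psi=\sigma\xi$ with $0\le\sigma\le1$. We consider series
\[
f=\sum_{n\ge0}\xi^nf_n(y,\sigma)
\]
whose coefficients are smooth in $y$ and polynomial in $\sigma$. Let $\PP_k$ be the class with $\deg f_n\le n+k$. Thus $\PP_0$ consists of the power series in $(\xi,\psi)$, and $\PP_{-1}=\xi\PP_0$. Let $\NN$ multiply $f_n$ by $n$, and put
\[
\TT=\NN-\sigma\p_\sigma,\qquad \lambda=1+\sqrt\ep\,\NN,\qquad \theta=\frac{\lambda}{1+\NN}.
\]
The operator $\TT$ is $\xi\p_\xi$ at fixed $\psi$. Hence
\begin{equation}\label{grad}
\xi\nabla=\nabla\xi\;\TT+\nabla y\;\xi\p_y,\qquad
\nabla(\xi f)=\nabla\xi\,(\TT+1)f+\nabla y\;\xi\p_yf .
\end{equation}
For a small parameter $R>0$ define
\begin{gather*}
\|f\|=\sum_{n,j\ge0}R^{2n+j}\frac{n!}{(n+j)!}\sup_{I\times[0,1]}|\p_y^jf_n|,\qquad \|f\|_-=\|\theta f\|,\\
\|f\|_1=\|\lambda f\|+\|\theta\sigma f_\sigma\|,\qquad \|f\|_2=\|\lambda^2f\|+\|f_\sigma\|_1 .
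\end{gather*}
The elements of $\PP_k$ for which one of these norms is finite form a Banach space. Constants in this subsection are independent of small $R$ and $\ep$.

\begin{lemma}\label{lem31}
The following hold.
\begin{itemize}
\item[i)] $\sqrt\ep\,\|f\|\le\|f\|_-\le\|f\|\le\|f\|_1$, and
\[
\|fh\|\le\|f\|\|h\|,\qquad \|fh\|_-\le\|f\|\|h\|_-,\qquad \|fh\|_1\le\|f\|_1\|h\|_1 .
\]
\item[ii)] If $\Phi(x,v,\ep)$ is holomorphic near $I\times\{0\}\times\{0\}$, then $v\mapsto\Phi(x,v,\ep)$ is holomorphic on a fixed ball of $(\PP_0,\|\cdot\|_1)$. It differs in $\|\cdot\|_1$ from $\Phi(x|_{\xi=0},0,0)+\Phi_v(x|_{\xi=0},0,0)v$ by $O(R+\ep+\|v\|_1^2)$.
\item[iii)] $\|\TT f\|_-\le\|f\|_1$ and $\|\xi\nabla f-\nu\TT f\|_-\le CR\|f\|_1$.
\item[iv)] $\sqrt\ep\,\|(\TT+1)f\|_1\le C\|f\|_2$ and $\sqrt\ep\,\|\nabla(\xi f)-\nu(\TT+1)f\|_1\le CR\|f\|_2$.
\end{itemize}
\end{lemma}

\begin{proof}
1. The product estimate for $\|\cdot\|$ follows from Leibniz' rule and
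\[
\binom{n+j}{j}\binom{n'+j'}{j'}\le\binom{n+n'+j+j'}{j+j'}.
\]
The rest of i) holds because $\lambda_{n+n'}\le\lambda_n\lambda_{n'}$, and because $\theta_n$ is nonincreasing in $n$ with values in $[\sqrt\ep,1]$.

2. Let $c(x)$ be holomorphic and bounded by $1$ in a fixed complex neighbourhood of $I$. Cauchy's estimates give $\|c\|_1\le C$ and $\|c-c|_{\xi=0}\|_1\le CR^2$. Expanding $\Phi$ in powers of $v$ and $\ep$ and using i), we get ii).

3. Comparing the weight of $(n+1,j)$ with that of $(n,j+1)$ gives
\[
\|\xi\p_yf\|\le R\|(1+\NN)f\| .
\]
Since $\theta_{n+1}\le\theta_n$ and $\lambda_{n+1}\le2\lambda_n$, it follows that $\|\xi\p_yf\|_-\le R\|f\|_1$ and $\|\xi\p_yf\|_1\le2R\|(1+\NN)f\|_1$. Next, $\sqrt\ep(1+n)\le\lambda_n$ gives $\sqrt\ep\,\|(1+\NN)f\|_1\le\|f\|_2$. Also $\|\sigma f_\sigma\|_1\le2\|f\|_2$. With \eqref{grad} and step 2, these bounds prove iii) and iv).
\end{proof}

Let $(\bar U,\bar m,\bar K,\bar p)(y)$ and $\bar g(y)$ be the values of \eqref{bc0} and of $g$ on $\xi=0$. Define the positive analytic functions of $y$
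\[
\bar\tau=\bar K/\bar p,\qquad c=\bar U\cdot\nu,\qquad \alpha=\bar mc^2/\bar g,\qquad \beta=\bar\tau\bar m/\bar p .
\]
We look for a solution in the form
\begin{equation}\label{ansatz}
\begin{gathered}
(U,m,K,p)=(\bar U,\bar m,\bar K,\bar p)+(\dot U,\dot m,\dot K,\dot p),\\
Y=B+\ep Z,\qquad Z=\bar\tau\bar m\psi+\xi\zeta .
\end{gathered}
\end{equation}
The unknown $X=(\dot U,\dot m,\dot K,\dot p,\zeta)$ lies in the space $\mathcal X$ in which the dotted components belong to $\PP_0$, $\zeta\in\PP_1$ and $\zeta|_{\sigma=0}=0$. The last condition is the wall condition. The norm is
\[
\|X\|_{\mathcal X}=\|(\dot U,\dot m,\dot K,\dot p)\|_1+\|\dot p_\sigma\|+\|\zeta\|_2 .
\]
Let $LX=F$ denote the linear problem
\begin{equation}\label{model}
\begin{gathered}
c\TT\dot U=F_1,\qquad c\TT\dot K=F_2,\qquad c\TT\dot m+\bar m\,\nu\cdot\TT\dot U=F_3,\\
\dot p_\sigma+\ep\alpha\TT(\TT+1)\zeta=F_4,\qquad
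\zeta_\sigma+\beta\dot p-\bar\tau\dot m-\frac{\bar m}{\bar p}\dot K=F_5,\\
(\dot U,\dot m,\dot K,\dot p)|_{\sigma=1}=F_6 .
\end{gathered}
\end{equation}
Here $F$ lies in the space $\mathcal Y$ in which $F_1,\dots,F_4\in\PP_{-1}$, $F_5\in\PP_0$ and $F_6$ is independent of $\sigma$, with the norm
\[
\|F\|_{\mathcal Y}=\|(F_1,F_2,F_3)\|_-+\|F_4\|+\|(F_5,F_6)\|_1 .
\]

\begin{lemma}\label{lem32}
For small $R$ and $\ep$, the operator $L:\mathcal X\to\mathcal Y$ is invertible and $\|L^{-1}\|\le C$.
\end{lemma}

\begin{proof}
The operator $L$ acts separately on each power $\xi^n$ and at each $y$. In steps 1--3 we fix $n$ and $y$. A prime denotes $\p_\sigma$, and $|\cdot|$ is the supremum over $[0,1]$.

1. Consider $nf-\sigma f'=\phi$ with $f(1)=f_*$, where $\deg\phi\le n-1$. If $n=0$, then $\phi=0$ and $f=f_*$. If $n\ge1$, the solution
\[
f=\sigma^nf_*+\sigma^n\int_\sigma^1s^{-n-1}\phi(s)\,\dd s
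\]
is a polynomial of degree at most $n$, and $|f|\le|f_*|+|\phi|/n$. In both cases
\[
\lambda_n|f|+\theta_n|\sigma f'|\le C(\lambda_n|f_*|+\theta_n|\phi|).
\]
This determines and estimates $\dot U$, $\dot K$ and then $\dot m$.

2. Consider the two-point problem
\begin{equation}\label{twopt}
\pi'+\ep\alpha n^2\zeta=\phi_1,\qquad \zeta'+\beta\pi=\phi_2,\qquad \zeta(0)=0,\qquad \pi(1)=\pi_* .
\end{equation}
We claim that
\begin{equation}\label{ac}
\begin{split}
\lambda_n|\pi|+|\pi'|+\lambda_n^2|\zeta|&+\lambda_n|\zeta'|+\theta_n|\sigma\zeta''|\\
&\le C\big(|\phi_1|+\lambda_n|\phi_2|+\theta_n|\sigma\phi_2'|+\lambda_n|\pi_*|\big).
\end{split}
\end{equation}
It suffices to bound $\lambda_n|\pi|+\lambda_n^2|\zeta|$, since the other terms are then given by the equations.

Put $\omega=n\sqrt{\ep\alpha\beta}$, so that $\lambda_n$ is comparable to $1+\omega$. The homogeneous problem reads $\zeta''=\omega^2\zeta$, $\zeta(0)=\zeta'(1)=0$, and has only the zero solution. For $\omega\le1$ the claim therefore follows by compactness of the set of parameters. For $\omega\ge1$, the functions $f_\pm=\beta\pi\pm\omega\zeta$ satisfy
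\[
f_\pm'\pm\omega f_\pm=\beta\phi_1\pm\omega\phi_2,\qquad f_+(0)=f_-(0),\qquad f_+(1)+f_-(1)=2\beta\pi_* .
\]
Integrate $f_+$ from $0$ and $f_-$ from $1$. With $A=\beta|\phi_1|/\omega+|\phi_2|$ we obtain
\[
|f_+(\sigma)|\le e^{-\omega\sigma}|f_+(0)|+A,\qquad |f_-(\sigma)|\le e^{-\omega(1-\sigma)}|f_-(1)|+A .
\]
As $e^{-\omega}\le e^{-1}$, the boundary conditions give $|f_\pm|\le C(A+|\pi_*|)$. This proves \eqref{ac}.

3. The equations for $(\dot p,\zeta)$ in \eqref{model} differ from \eqref{twopt} by the term
\[
\ep\alpha\big(\TT(\TT+1)-n^2\big)\zeta=\ep\alpha\,(n\zeta-2n\sigma\zeta'+\sigma^2\zeta'').
\]
It is at most $C\sqrt\ep$ times the left side of \eqref{ac}, because $\sqrt\ep\,n\le\lambda_n$ and $\sqrt\ep\le\theta_n$. So \eqref{ac} holds for these equations too when $\ep$ is small, and they have at most one polynomial solution. The operator $\TT(\TT+1)$ annihilates $\sigma^n$ and $\sigma^{n+1}$. Hence the equations define a linear map from the pairs with $\deg\dot p\le n$, $\deg\zeta\le n+1$, $\zeta(0)=0$ to the triples $(\phi_1,\phi_2,\pi_*)$ with $\deg\phi_1\le n-1$, $\deg\phi_2\le n$. Both spaces have dimension $2n+2$, so the map is bijective.

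4. We have shown that $X_n(y)$ is uniquely determined and that $[X_n]\le C[F_n]$, where the brackets denote the weighted sup norms in $\sigma$ that enter $\mathcal X$ and $\mathcal Y$ at order $n$. Each coefficient in \eqref{model} is analytic in $y$ and multiplies an operator that is bounded in these norms, uniformly in $n$ and $\ep$. Differentiating in $y$, we get
\[
[\p_y^jX_n]\le C[\p_y^jF_n]+\sum_{i=1}^j\frac{j!}{(j-i)!}\,C^{i}\,[\p_y^{j-i}X_n].
\]
Take the supremum in $y$, multiply by $R^{2n+j}n!/(n+j)!$, and sum over $j\le J$. Since $j!/(j-i)!\le(n+j)!/(n+j-i)!$, the last term contributes at most $CR$ times the left side and can be absorbed. Letting $J\to\infty$ and summing over $n$ completes the proof.
\end{proof}

\begin{proposition}\label{prop31}
Let $B$ be real-analytic near $\Gamma$. There are $r,\ep_0>0$ such that, for $0<\ep\le\ep_0$, the wing $B$ has a real-analytic shock solution over $W_r$. For all $n$ and $j$,
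\begin{equation}\label{exp}
\|V^\ep-V^{(n)}\|_{C^j(\KK_r)}+\|S^\ep-S^{(n)}\|_{C^j(W_r)}\le C_{n,j}\,\ep^n .
\end{equation}
Any shock solution that extends analytically across the edge, and has there the same state and the same shock slope, coincides with this one near the edge.
\end{proposition}

\begin{proof}
1. Insert \eqref{ansatz} into \eqref{sys}--\eqref{bc}. Multiply the first four equations of \eqref{sys} by $\xi$ and divide the last by $\ep$. We write the result as $LX=\mathcal G(X)$. The first four equations are $\xi$ times power series in $(\xi,\psi)$, so $\mathcal G(X)$ has the degrees required in $\mathcal Y$. We claim that $\mathcal G$ is holomorphic on a fixed ball of the complexified space $\mathcal X$, and that
\begin{equation}\label{rem}
\|\mathcal G(X)\|_{\mathcal Y}\le C\mu,\qquad \mu:=R+\sqrt\ep+\|X\|_{\mathcal X}^2 .
\end{equation}
Holomorphy will be clear, since $\mathcal G$ is built from bounded linear maps, products, and the compositions in Lemma \ref{lem31}~ii).

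Apply Lemma \ref{lem31}~iv) to $\zeta$ and to $\zeta|_{\sigma=1}$. This gives
\begin{equation}\label{slope}
\|H-\nabla B\|_1+\|\nabla S-\nabla B\|_1\le C\sqrt\ep .
\end{equation}
By ii), $\RH(x,\nabla S,\ep)$ is then within $O(\mu)$ of $(\bar U,\bar m,\bar K,\bar p)$ in $\|\cdot\|_1$. This is the bound for $\mathcal G_6$. The bound for $\mathcal G_5$ is ii) applied to $\tau m=mKp^{-1/\gamma}$.

Next, \eqref{acc} reads
\[
(1+H\cdot H)\,\xi a=\xi\nabla^2B(U,U)+\ep\,\xi\nabla^2Z(U,U)-\ep\tau H\cdot\xi\nabla p .
\]
In the norm $\|\cdot\|$, the first term on the right is $O(R)$. The third is $O(\sqrt\ep)$, because $\ep\|\xi\nabla p\|\le\sqrt\ep\,\|\xi\nabla p\|_-$. For the second, iii) and \eqref{slope} give $\|\ep\,\xi\nabla^2Z\|_-\le C\sqrt\ep$. Moreover, iii), iv) and $\ep\|\cdot\|\le\sqrt\ep\,\|\cdot\|_-$ give
\begin{gather*}
\|\ep\TT(\TT+1)\zeta\|\le C\|\zeta\|_2,\\
\|\ep\,\xi\nabla^2Z-\ep\,\nu\otimes\nu\,\TT(\TT+1)\zeta\|\le C(R+\ep).
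\end{gather*}
Consequently
\[
\|\xi a\|_-\le C\mu,\qquad \|m\,\xi a-\ep\alpha\TT(\TT+1)\zeta\|\le C\mu .
\]
The second inequality is the bound for $\mathcal G_4$. The first shows that the acceleration term in the equation for $U$ is $O(\mu)$ in $\|\cdot\|_-$, and so is $\ep\tau\xi\nabla p$.

Finally, $\TT$ annihilates functions of $y$. By i) and iii), the expressions $\xi DU$, $\xi DK$ and $\xi\dv(mU)$ therefore differ from the first three left sides of \eqref{model} by $O(\mu)$ in $\|\cdot\|_-$. This proves \eqref{rem}.

2. By \eqref{rem} and Cauchy's estimate, the Lipschitz constant of $\mathcal G$ on the ball of radius $\eta$ is at most $C(R+\sqrt\ep+\eta^2)/\eta$. Fix $\eta$ small, and then take $R+\sqrt\ep\le\eta^2$. The map $L^{-1}\mathcal G$ is a contraction of this ball into the ball of radius $\eta/2$. Its fixed point is real.

Fix $R$. Each component $f$ of the fixed point satisfies $|\p_y^jf_n|\le C^{n+j+1}j!$. A polynomial of degree $n$ that is bounded by $1$ on $[0,1]$ is bounded by $7^n$ on the unit disc, by Bernstein's inequality on ellipses, and so are its coefficients. Hence $U,m,K,p,Z$ are holomorphic and bounded, uniformly in $\ep$, in a fixed complex neighbourhood of $\{\xi=\psi=0,\ y\in I\}$. Since $\eta$ is small, $m$, $K$ and $p$ are positive at nearby real points. This gives the shock solution over $W_r$.

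3. We prove \eqref{exp} by induction. Suppose that $V^\ep-V^{(n)}=O(\ep^k)$ in every $C^j(\KK_r)$, with $k<n$. By step 2 this is true for $k=0$. Then \eqref{wall} and \eqref{Heq} show that the differences for $S$ and $H$ are $O(\ep^{k+1})$ in every $C^j$. The differences for $U$, $K$, $m$ and $p$, taken in this order, solve linear equations with principal part $U^0\cdot\nabla$ or $\p_\psi$. Their coefficients are bounded, and their sources and data are $O(\ep^{k+1})$, in every $C^j$. Integrating these equations and their derivatives along characteristics, which stay in $\KK_r$, we obtain $V^\ep-V^{(n)}=O(\ep^{k+1})$.

4. Take a second solution as in the statement. Its label $\psi$, defined by transport from the shock, is analytic near the edge, with $\psi_z=U\cdot\nabla\xi/\chi>0$ there. The wall is the stream surface through the edge, so it is $\psi=0$. We thus get an analytic solution $X'$ of $LX'=\mathcal G(X')$ with the same coefficient of $\xi^0$ as $X$. For fixed $\ep$, $\|X'-X\|_{\mathcal X}\to0$ as $R\to0$. Step 2 holds for every smaller $R$ and on every subarc of $I$, with the same $\eta$, and $\|X\|_{\mathcal X}\le\eta/2$ in all these norms. So $X'$ lies in the ball of contraction for small $R$, and $X'=X$.
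\end{proof}

\subsection{A smooth wing on the whole regular domain}\label{sec32}

Now $B$ is only smooth. We use the variables $q=(t,x)$ with $t=\xi-\psi$, and regard $\KK$ as a subset of $\R^3\subset\C^3$. Let $\nabla'$ be the gradient in $x$ at fixed $t$, and let $\p$ be the full gradient in $q$. Then
\[
\p_\psi=-\p_t,\qquad D=(U\cdot\nabla\xi)(\p_t+b\cdot\nabla'),\qquad b=\frac{U}{U\cdot\nabla\xi}.
\]
Let $b^0$ be the field $b$ for $U=U^0$. The backward integral curves of $\p_t$ and of $\p_t+b^0\cdot\nabla'$ stay in $\KK$ until $t=0$. Put
\[
\ell=\ep^{1/4},\qquad \delta=\ep^{1/3},
\]
and let $\mathcal O$ be the $\ell$-neighbourhood of $\KK$ in $\C^3$. Constants in this subsection are independent of small $\ep$.

\begin{lemma}\label{lem33}
Let $b$ be holomorphic on $\mathcal O$, with $|b|+|\p b|\le C$ there and $|b-b^0|\le C\ep$ on $\KK$. There is an open set $\DD\subset\mathcal O$, containing a $c_0\ell$-neighbourhood of $\KK$, and a function $0<d\le\ell$ on $\DD$, with the following properties. For $F$ holomorphic on $\DD$, each of the problems
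\[
(\p_t+b\cdot\nabla')f=F\quad\text{or}\quad \p_tf=F,\qquad f|_{t=0}=0,
\]
has a holomorphic solution $\JJ F$ on $\DD$. For $\kappa\ge1$ put
\[
\|f\|_{(\kappa)}=\sup_{\DD}e^{-\kappa|t|}\big(|f|+(\ell d)^{1/2}|\p f|\big).
\]
Then, with constants independent of $\kappa$:
\begin{itemize}
\item[i)] if $|F|\le(\ell/d)^{1/2}$, then $\|\JJ F\|_{(\kappa)}\le C$;
\item[ii)] if $A$ is holomorphic and $|A|+|\p A|\le C$, then
\[
\|\JJ(Af)\|_{(\kappa)}\le C(\kappa^{-1}+\ell)\|f\|_{(\kappa)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The second problem is the first with $b=b^0=0$, so we treat the first.

1. Fix $\Lambda\ge1+\sup_{\KK}|b^0|$. Let $\varrho(q)$ be the distance from $q$ to $\KK$ in the norm $|q|_*=\Lambda|t|+|x|$. With $T=1+\max_W\xi$ and a large constant $\Lambda'$, set
\[
d(q)=\ell\Big(1-\frac{|t|}{T}\Big)-e^{\Lambda'|t|}\big(\varrho(q)+\ep\big),\qquad \DD=\{d>0\}.
\]
Then $\DD\subset\mathcal O$. Since $\ep\ll\ell$, the set $\DD$ contains a $c_0\ell$-neighbourhood of $\KK$. The function $d$ is Lipschitz near $\DD$, uniformly in $\ep$.

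For $q=(t,x)\in\DD$ and $0\le s\le1$, let $q(s)=(st,x(s))$, where $x'(s)=t\,b(q(s))$ and $x(1)=x$. Let $q_0=(t_0,x_0)$ be a nearest point of $\KK$, and let $q_0(s)\in\KK$ be the corresponding path for $b^0$. As long as $\varphi(s)=|q(s)-q_0(s)|_*$ is less than $\ell$,
\begin{align*}
-\varphi'&\le-\Lambda|t-t_0|+|t-t_0|\sup_{\KK}|b^0|+|t|\,|b(q(s))-b^0(q_0(s))|\\
&\le\Lambda'|t|(\varphi+\ep).
\end{align*}
Therefore $e^{\Lambda's|t|}(\varphi(s)+\ep)\le e^{\Lambda'|t|}(\varrho(q)+\ep)<\ell$. So the path exists down to $s=0$, and
\begin{equation}\label{dgrow}
d(q(s))\ge d(q)+\ell|t|(1-s)/T .
\end{equation}
It depends holomorphically on $q$, with bounded derivative. The solution is
\[
\JJ F(q)=\int_0^1t\,F(q(s))\,\dd s,
\]
and it satisfies
\begin{equation}\label{dJ}
|\p\JJ F(q)|\le\int_0^1\big(|F|+C|t||\p F|\big)(q(s))\,\dd s .
\end{equation}

2. In case i), Cauchy's estimate on balls of radius comparable to $d$ gives $|\p F|\le C\ell^{1/2}d^{-3/2}$. By \eqref{dgrow},
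\[
\int_0^1\frac{|t|\,\dd s}{d(q(s))^{1/2}}\le\frac{C}{\ell^{1/2}},\qquad
\int_0^1\frac{|t|\,\dd s}{d(q(s))^{3/2}}\le\frac{C}{\ell\,d(q)^{1/2}} .
\]
Together with \eqref{dJ}, these prove i). For ii), use $d(q(s))\ge d(q)$ and $\int_0^1|t|e^{\kappa s|t|}\dd s\le\kappa^{-1}e^{\kappa|t|}$. The first term of \eqref{dJ} is handled by $(\ell d)^{1/2}\le\ell$.
\end{proof}

\begin{proposition}\label{prop32}
Let $W$ be regular for a smooth wing $B$, and let $N\ge2$. For all sufficiently small $\ep>0$ there is a real-analytic wing $B^\ep$ that has a shock solution over $W$, with
\[
\|B^\ep-B\|_{C^N(W)}\le\ep^N
\]
and
\[
\|V^\ep-V^{(N)}\|_{C^N(\KK)}+\|S^\ep-S^{(N)}\|_{C^N(W)}\le C_N\,\ep^N .
\]
\end{proposition}

\begin{proof}
1. Let $n=2N+3$. Cut off $V^{(n)}$ and $S^{(n)}$ outside fixed neighbourhoods of $\KK$ and $W$. Convolve them, in $\R^3$ and $\R^2$ respectively, with a real kernel at scale $\ell$ whose Fourier transform is smooth, has compact support and equals $1$ near $0$. Call the results $V^\natural$ and $S^\ep$. They are entire functions. Each of their derivatives is bounded uniformly in $\ep$ where the imaginary part of the argument is at most $\ell$. At real points they differ from the cut-off functions by $O(\ell^k)$ in $C^j$, for all $k$ and $j$.

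Insert $V^\natural$ into the equations for $V$. The residual is holomorphic on $\mathcal O$, with all derivatives bounded. By Lemma \ref{lem21}, all its derivatives are $O(\ep^n)$ on $\KK$. Taylor's formula of order $4n$ at the nearest point of $\KK$ shows that the residual and its derivatives are $O(\ep^n)$ on $\mathcal O$.

The same argument applies to the difference between $V^\natural|_{t=0}$ and the data prescribed by \eqref{bc} and \eqref{Heq} for the shock $S^\ep$. Subtract this function of $x$ from $V^\natural$. We obtain $V^\sharp$, which takes the data exactly and still has residual $O(\ep^n)$ on $\mathcal O$.

2. Divide the three transport equations by $U\cdot\nabla\xi$. The system for $V$ becomes
\begin{gather*}
\p_tH=-\ep\nabla(\tau m),\qquad
(\p_t+b\cdot\nabla')U=-\frac{aH+\ep\tau\nabla p}{U\cdot\nabla\xi},\\
(\p_t+b\cdot\nabla')m=-\frac{m\dv U}{U\cdot\nabla\xi},\qquad
(\p_t+b\cdot\nabla')K=0,\qquad \p_tp=ma,
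\end{gather*}
with $a$ given by \eqref{acc}. It is affine in $\p V$. We substitute
\[
V=V^\sharp+(\delta^2f_H,\ \delta f_U,\ f_m,\ f_K,\ f_p),
\]
and divide the first equation by $\delta^2$ and the second by $\delta$.

Consider the terms on the right that are linear in $\p f$.
\begin{itemize}
\item In the first equation, $\ep\,\p(m,K,p)$ gets the factor $\ep/\delta^2=\delta$.
\item In the second, $\p H$ gets the factor $\delta$, and $\ep\,\p p$ gets $\delta^2$.
\item In the third, $\p U$ gets the factor $\delta$.
\item In the last, $\p H$ gets the factor $\delta^2$, and $\ep\,\p p$ gets $\ep$.
\end{itemize}
The terms linear in $f$ have bounded coefficients. Indeed, $m$, $K$ and $p$ enter the first two equations only with a factor $\ep$, and $U$ does not enter the first.

Let $b^\sharp$ be the field $b$ formed from $V^\sharp$. It satisfies the hypotheses of Lemma \ref{lem33}. The problem for $f$, with $f|_{t=0}=0$, is thus
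\[
f=\JJ\big(Af+\delta A'\p f+Q(f)+F\big),
\]
where $\JJ$ inverts $\p_t$ or $\p_t+b^\sharp\cdot\nabla'$ in each component. Here
\begin{gather*}
|A|+|\p A|+|A'|\le C,\qquad |F|\le C\ep^n\delta^{-2},\\
|Q(f)|\le C\delta^{-2}|f|(|f|+|\p f|),
\end{gather*}
and $Q$ satisfies the corresponding Lipschitz bound.

3. By Lemma \ref{lem33}~ii) we can fix $\kappa$ so that $\JJ A$ has norm at most $1/2$ for small $\ep$. From now on constants may depend on $\kappa$. We have
\[
|\p f|\le C\ell^{-1}(\ell/d)^{1/2}\|f\|_{(\kappa)},\qquad 1\le(\ell/d)^{1/2}.
\]
By Lemma \ref{lem33}~i), the operator $\delta\JJ A'\p$ has norm at most $C\delta/\ell=C\ep^{1/12}$. On the ball $\|f\|_{(\kappa)}\le\ep^{n-1}$, the map $\JJ Q$ has Lipschitz constant at most $C\delta^{-2}\ell^{-1}\ep^{n-1}$. Also $\|\JJ F\|_{(\kappa)}\le C\ep^{n-2/3}$. So the right side is a contraction of this ball when $\ep$ is small. Its fixed point is real at real points.

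4. We now have an exact solution $V^\ep$ with shock $S^\ep$. By Cauchy's estimate on the $c_0\ell$-neighbourhood of $\KK$,
\[
\|V^\ep-V^{(n)}\|_{C^N(\KK)}\le C\ep^{n-1-N/4}\le C\ep^{N+1}.
\]
In particular $m,K,p>0$. By \S\ref{sec22}, $V^\ep$ gives a shock solution for the wing
\[
B^\ep=S^\ep-\ep\int_0^\xi\tau^\ep m^\ep\,\dd\psi .
\]
Since $V^{(n)}$ and $S^{(n)}$ satisfy \eqref{wall} up to $O(\ep^n)$, we get $B^\ep-B=O(\ep^{N+1})$ in $C^N(W)$. All the stated estimates follow.
\end{proof}

The flows of both propositions are supersonic throughout the layer, since $U\cdot\nabla\xi$ is bounded below and the sound speed is $O(\sqrt\ep)$.

\section{Convergence to a multi-stream measure in hypersonic limit}\label{sec4}

We treat the two families together. In the case of Proposition \ref{prop31}, we put $B^\ep=B$ and write $W$ for $W_r$.

\subsection{The limiting measure}\label{sec41}

To record the velocities in the layer we use measures on the space of points $(x,z,v)\in\R^3\times\R^3$. For a continuous function $\phi$ with compact support, set
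\begin{equation}\label{meas}
\begin{split}
\langle\mathsf f^\ep,\phi\rangle&=\int_W\int_{B^\ep}^\infty\rho^\ep\,\phi(x,z,u^\ep)\,\dd z\,\dd x,\\
\langle\mathsf f,\phi\rangle&=\int_W\int_B^\infty\phi(x,z,e)\,\dd z\,\dd x\\
&\quad+\int_W\int_0^\xi m^0\,\phi\big(x,B,(U^0,U^0\cdot\nabla B)\big)\,\dd\psi\,\dd x .
\end{split}
\end{equation}

\begin{lemma}\label{lem41}
For $\phi\in C^1_0(\R^6)$ we have $|\langle\mathsf f^\ep-\mathsf f,\phi\rangle|\le C_\phi\,\ep$. Moreover $p^\ep=O(\ep)$ in $L^1_{\rm loc}$.
\end{lemma}

\begin{proof}
In the layer $\rho^\ep\,\dd z=m^\ep\,\dd\psi$. Hence
\begin{align*}
\langle\mathsf f^\ep,\phi\rangle&=\int_W\int_{S^\ep}^\infty\phi(x,z,e)\,\dd z\,\dd x\\
&\quad+\int_W\int_0^\xi m^\ep\phi\big(x,Y^\ep,(U^\ep,U^\ep\cdot H^\ep)\big)\,\dd\psi\,\dd x .
\end{align*}
The differences $S^\ep-B$, $Y^\ep-B$ and $V^\ep-V_0$ are uniformly $O(\ep)$, which gives the first claim. The pressure is $O(\ep)$ ahead of the shock, and it is bounded in a layer of thickness $O(\ep)$.
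\end{proof}

The velocities are uniformly bounded. So the density, the mass flux and the momentum flux converge vaguely to the moments of $\mathsf f$ of orders $0$, $1$ and $2$. The horizontal block of the concentrated momentum flux is the matrix $M$ of \eqref{NB}. Using \eqref{lim}, and $m^0U^0\cdot\nabla\xi=1$ on $\psi=\xi$, we find
\begin{equation}\label{bal}
\dv M=-P\,\nabla B,\qquad gP=1+\nabla^2B:M,\qquad M|_\Gamma=0 .
\end{equation}

\subsection{Comparison with single-velocity measure solutions}\label{sec42}

The definitions in \cite{QYZ,QY,LQSY} require the momentum flux to be $u\otimes u$ times the density measure, for a single vector field $u$. For a wing, the solutions considered there take the following form.

\begin{definition}\label{def41}
A smooth single-velocity solution consists of the incoming stream in $z>B$, a mass $\tilde\varrho\,\dd x$ concentrated on the wing with velocity $(\tilde U,\tilde U\cdot\nabla B)$, and a wall pressure $\tilde P$, such that mass and momentum are conserved in the sense of distributions. The functions $\tilde\varrho,\tilde U,\tilde P$ are smooth up to $\Gamma$, and $\tilde\varrho=0$ on $\Gamma$.
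\end{definition}

Put $\tilde M=\tilde\varrho\,\tilde U\otimes\tilde U$. The wall exerts the force $\tilde P(-\nabla B,1)\,\dd x$, so the momentum balance is
\[
\dv\tilde M=-\tilde P\,\nabla B,\qquad 1+\dv(\tilde M\nabla B)=\tilde P .
\]
Thus $(\tilde M,\tilde P)$ also solves \eqref{bal}. In addition $\det\tilde M=0$.

Let $s$ be the distance to $\Gamma$. Let $\mathbf n=\nabla s$, and let $\mathbf t$ be the unit vector orthogonal to $\mathbf n$. Put
\[
J=\nabla B\times(\nabla^2B\,\nabla B),
\]
where $\times$ is the determinant of two plane vectors. The function $J$ vanishes exactly where the curves of steepest descent on the wing have zero geodesic curvature.

\begin{lemma}\label{lem42}
Let $x_0\in\Gamma$ be a point near which $W$ coincides with $\{\xi\ge0\}$. Near $x_0$,
\begin{equation}\label{det}
\det M=\frac{J^2}{12\,g^2|\p_{\mathbf n}B|^4}\,s^4+O(s^5).
\end{equation}
For every smooth single-velocity solution near $x_0$,
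\begin{equation}\label{gap}
P-\tilde P=\frac{\nabla^2B(\mathbf t,\mathbf t)\,J^2}{12\,g^2|\p_{\mathbf n}B|^5}\,s^3+O(s^4).
\end{equation}
\end{lemma}

\begin{proof}
1. By the Cauchy--Binet formula,
\begin{align*}
\det M&=\frac12\int_0^\xi\!\!\int_0^\xi m^0(\psi)m^0(\psi')\big(U^0(\psi)\times U^0(\psi')\big)^2\,\dd\psi\,\dd\psi'\\
&=\frac{\xi^4}{12}(m^0)^2\big(U^0\times U^0_\psi\big)^2\Big|_{\psi=\xi}+O(\xi^5).
\end{align*}
Let $U_*=-\nabla B/g$. Differentiating $U^0(x,\xi(x))=U_*(x)$ along $U_*$ gives
\[
U^0\cdot\nabla U^0+(U_*\cdot\nabla\xi)\,U^0_\psi=U_*\cdot\nabla U_*\qquad\text{on }\psi=\xi .
\]
The first term is parallel to $U_*$ by \eqref{lim}, and $U_*\times(U_*\cdot\nabla U_*)=-J/g^3$. Hence, on $\psi=\xi$,
\[
U^0\times U^0_\psi=-\frac{J}{g^3\,U_*\cdot\nabla\xi},\qquad m^0=\frac1{U_*\cdot\nabla\xi}.
\]
Since $\xi/(U_*\cdot\nabla\xi)=sg/|\p_{\mathbf n}B|+O(s^2)$, we obtain \eqref{det}. In the same way
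\begin{equation}\label{Mnn}
M_{\mathbf{nn}}=s\,|\p_{\mathbf n}B|/g+O(s^2),\qquad M_{\mathbf{nt}}=O(s).
\end{equation}

2. Let $\Sigma=M-\tilde M$. By \eqref{bal},
\[
g(P-\tilde P)=\nabla^2B:\Sigma,\qquad \dv\Sigma=-(P-\tilde P)\nabla B,\qquad \Sigma|_\Gamma=0 .
\]
Suppose $\Sigma=O(s^k)$, which is true for $k=1$. Since $\Sigma$ is smooth, its tangential derivatives are also $O(s^k)$. The divergence equation then gives $\p_s(\Sigma\mathbf n)=O(s^k)$, so $\Sigma\mathbf n=O(s^{k+1})$. By $\det\tilde M=0$ and \eqref{Mnn},
\[
\Sigma_{\mathbf{tt}}=\frac{\det M}{M_{\mathbf{nn}}}+\frac{M_{\mathbf{nt}}^2}{M_{\mathbf{nn}}}-\frac{\tilde M_{\mathbf{nt}}^2}{\tilde M_{\mathbf{nn}}}
=\frac{\det M}{M_{\mathbf{nn}}}+O(s^{k+1}).
\]
The quotient on the right is $O(s^3)$. Applying this with $k=1,2,3$ in turn, we get
\[
\Sigma=\frac{\det M}{M_{\mathbf{nn}}}\,\mathbf t\otimes\mathbf t+O(s^4).
\]
With \eqref{det} and \eqref{Mnn}, this proves \eqref{gap}.
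\end{proof}

\begin{remark}
For plane and axisymmetric bodies $J\equiv0$, and all the velocities over a point are parallel. Then $M$ has rank one, and \eqref{NB} is the classical Newton--Busemann law, derived for ramps in \cite{JQY}. For the strictly convex body
\[
B=-x_1-x_1^2-x_1x_2-x_2^2,\qquad \xi=x_1,
\]
formula \eqref{gap} gives $P-\tilde P=-x_1^3/24+O(x_1^4)$ on $x_2=0$. This wing is analytic, so $P$ is the limit of the wall pressures of exact flows past this very wing.
\end{remark}

Propositions \ref{prop31} and \ref{prop32} and Lemmas \ref{lem41} and \ref{lem42} together give our main result.

\begin{theorem}\label{thm41}
Fix $h_0>0$, and let $W$ be regular for a smooth wing $B$ in the sense of Definition \ref{def22}. Let $\ep=\gamma-1$, and let the incoming stream be \eqref{up}.
\begin{itemize}
\item[i)] If $B$ is real-analytic near $\Gamma$, there is $r>0$ independent of $\ep$ such that, for all small $\ep$, the wing $B^\ep=B$ has a shock solution over $W_r$. It is unique near the edge among analytic solutions with the same state and shock slope on the edge.
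\item[ii)] For every $N\ge2$ and all small $\ep$, there is a wing $B^\ep$ with $\|B^\ep-B\|_{C^N(W)}\le\ep^N$ that has a shock solution over the whole of $W$.
\item[iii)] In both cases, over $W_r$ and $W$ respectively, the measures $\mathsf f^\ep$ converge vaguely to the measure $\mathsf f$ of \eqref{meas}, with error $O(\ep)$ on $C^1_0$ test functions. The wall pressure and the stand-off distance satisfy
\[
p^\ep(x,B^\ep(x))=P(x)+O(\ep),\qquad S^\ep-B^\ep=\ep\Delta+O(\ep^2)
\]
in $C^N$, where $P$ and $\Delta$ are given by \eqref{NB}.
\item[iv)] Let $x_0$ be as in Lemma \ref{lem42}, with $J(x_0)\neq0$. Then the concentrated part of the limiting momentum flux has rank two at the points of $W\setminus\Gamma$ near $x_0$, so the limit is not a measure solution with a single velocity. If also $\nabla^2B(\mathbf t,\mathbf t)\ne0$ at $x_0$, then no smooth single-velocity solution has the limiting wall pressure near $x_0$, and the difference is given by \eqref{gap}.
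\end{itemize}
\end{theorem}

\begin{thebibliography}{99}

\bibitem{Ca} R.~E. Caflisch, A simplified version of the abstract Cauchy--Kowalewski theorem with weak singularities, \emph{Bull. Amer. Math. Soc.} 23 (1990), 495--500.

\bibitem{CO} R.~E. Caflisch and O.~F. Orellana, Long time existence for a slightly perturbed vortex sheet, \emph{Comm. Pure Appl. Math.} 39 (1986), 807--838.

\bibitem{Chen} S. Chen, Existence of local solution to supersonic flow past a three-dimensional wing, \emph{Adv. in Appl. Math.} 13 (1992), 273--304.

\bibitem{Ch} G.~G. Chernyi, \emph{Introduction to Hypersonic Flow}, Academic Press, 1961.

\bibitem{GL} P.~R. Garabedian and H.~M. Lieberstein, On the numerical calculation of detached bow shock waves in hypersonic flow, \emph{J. Aeronaut. Sci.} 25 (1958), 109--118.

\bibitem{Gu} J.-P. Guiraud, Newtonian flow over a surface: theory and applications, in \emph{Hypersonic Flow} (A.~R. Collar and J. Tinkler, eds.), Butterworths, 1960.

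\bibitem{Ha} E. Harabetian, A convergent series expansion for hyperbolic systems of conservation laws, \emph{Trans. Amer. Math. Soc.} 294 (1986), 383--424.

\bibitem{HP} W.~D. Hayes and R.~F. Probstein, \emph{Hypersonic Flow Theory, Vol.~I: Inviscid Flows}, 2nd ed., Academic Press, 1966.

\bibitem{HQ} D. Hu and A. Qu, Hypersonic flow onto a large curved wedge and the dissipation of shock wave, arXiv:2409.10059.

\bibitem{JQY} Y. Jin, A. Qu and H. Yuan, On two-dimensional steady hypersonic-limit Euler flows passing ramps and Radon measure solutions of compressible Euler equations, arXiv:1909.03624.

\bibitem{LQSY} Q. Li, A. Qu, X. Su and H. Yuan, Hypersonic limit for steady compressible Euler flows passing straight cones, arXiv:2404.10219.

\bibitem{QY} A. Qu and H. Yuan, Radon measure solutions for steady compressible Euler equations of hypersonic-limit conical flows and Newton's sine-squared law, \emph{J. Differential Equations} 269 (2020), 495--522.

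\bibitem{QYZ} A. Qu, H. Yuan and Q. Zhao, Hypersonic limit of two-dimensional steady compressible Euler flows passing a straight wedge, \emph{Z. Angew. Math. Mech.} 100 (2020); arXiv:1904.03360.

\bibitem{Wa} C. Wagschal, Le probl\`eme de Goursat non lin\'eaire, \emph{J. Math. Pures Appl.} 58 (1979), 309--337.

\end{thebibliography}
\end{document}
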